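\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Diameter and width of Calabi-Yau degenerations]{The diameter of degenerating Calabi-Yau metrics and the width of the essential skeleton}
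\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Along a polarized degeneration of Calabi-Yau $n$-folds with $m$-dimensional essential skeleton, we show that the rescaled squared diameter of the Ricci-flat metrics lies asymptotically between $w/(mn)$ and $C\log(m+1)\,w$, where $w$ is an algebraic invariant of the family and $C$ is an absolute constant. The order $1/(mn)$ cannot be improved in general.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the size of Ricci-flat K\"ahler metrics along a one-parameter degeneration. Let $\pi:X\to\mathbb{D}^*$ be a polarized Calabi-Yau degeneration family as in Li-Tosatti \cite{LT}. Thus $\pi$ is a smooth projective family of connected $n$-folds $X_t$ which extends over the origin, $K_X$ is trivial, and $L\to X$ is relatively ample. After a finite base change, which we assume has been made, $X$ has a projective semistable model $\fX\to\mathbb{D}$. We may also assume that $L$ extends to a line bundle $\cL$ on $\fX$.\footnote{Only the class $c_1(L)|_{X_t}$ matters for the metrics, and our statements are homogeneous in $L$. By the local invariant cycle theorem a multiple of this class lifts to $H^2(\fX,\mathbb{Z})$. The lift induces the zero section of the locally free sheaf $R^2\pi_*\mathcal{O}_{\fX}$, so it is the Chern class of a line bundle.}

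The essential skeleton $\Sk(X)$ of Kontsevich-Soibelman \cite{KS2} is a finite cell complex of dimension $m\leq n$, whose points are valuations $v$ on the function field of $\fX$ with $v(t)=1$. Let $\omega_t$ be the Ricci-flat K\"ahler metric in the class $\frac{1}{|\log|t||}c_1(L)|_{X_t}$, with Riemannian metric $\omega_t(\cdot,J\cdot)$. Confirming a conjecture from \cite{KS1}, Li-Tosatti \cite{LT} proved that if $m>0$ then
\begin{equation}\label{LT}
C^{-1}\leq \diam(X_t,\omega_t)\leq C
\end{equation}
for small $t$. Their constant depends on the family in an unspecified way, through charts and auxiliary metrics on a model, so \eqref{LT} does not say how large the diameter actually is.

We show that the diameter is governed by an algebraic invariant. Define the \emph{width} of the skeleton by
\begin{equation}\label{width}
w=w(X,L)=\sup\frac{v(f_1/f_2)-v'(f_1/f_2)}{k},
\end{equation}
where the supremum is over all $v,v'\in\Sk(X)$, all $k\geq1$, and all nonzero $f_1,f_2\in H^0(\fX,k\cL)$. It does not depend on $\fX$ or $\cL$. Since every rational function is a ratio of such sections, $w>0$ exactly when $m>0$. It is convenient to normalize the diameter by
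$$D_t=\sqrt{2\pi}\,\diam(X_t,\omega_t).$$
Our main result is the following:

\begin{thm}\label{main}
There is an absolute constant $C$ such that every polarized Calabi-Yau degeneration family as above, of relative dimension $n$ and with $m=\dim\Sk(X)>0$, satisfies $0<w<\infty$ and
$$\frac{w}{mn}\leq\liminf_{t\to0}D_t^2\leq\limsup_{t\to0}D_t^2\leq C\log(m+1)\,w.$$
\end{thm}

The constants do not depend on the model, the degree of $L$, or the deformation type of the fibers, and the upper one does not even depend on $n$. Any pair of sections gives a numerical lower bound. For instance, on a generic pencil $\{z_0\cdots z_{n+1}+tG=0\}\subset\mathbb{P}^{n+1}$ with $L=\mathcal{O}(1)$, the function $v(z_0/z_1)$ takes the values $\pm1$, so $\liminf\diam(X_t,\omega_t)\geq 1/(n\sqrt{\pi})$.

Our second result shows that there is little room left in either inequality.

\begin{thm}\label{sharp}
\begin{itemize}
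\item[(a)] For all $1\leq m\leq n$ there is a family with $\lim D_t^2\geq w$. For $m=n=1$ this family attains equality in the lower bound of Theorem \ref{main}.
\item[(b)] For every $m\geq1$ and all $n$ sufficiently large in terms of $m$, there is a family with $\limsup D_t^2<\pi^2\,w/(mn)$.
\end{itemize}
\end{thm}

So for each $m$ both bounds have the optimal order in $n$, and for large $n$ the lower bound is optimal up to the factor $\pi^2$. We do not know whether the factor $\log(m+1)$ can be removed, nor whether the order $1/(mn)$ is attained when $m$ is large and comparable to $n$.

Earlier quantitative information came from families whose metrics are understood in detail, such as K3 surfaces \cite{GW} and certain hypersurfaces in Fano manifolds \cite{SZ,Li2,LT2}. The general diameter estimates of \cite{GPSS,GT} need no Ricci curvature bound, but their constants again depend on background data. For general families, Li \cite{Li3} proved that the Calabi-Yau potentials converge to a non-Archimedean limit. For $m=n$ he also proved the metric SYZ conjecture \cite{Li4}, using the valuatively independent bases of Blum-Liu \cite{BL}. We use the theorem of Blum-Liu as well, but the proof of Theorem \ref{main} needs no description of the limiting metric.

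Here is an outline. In Section \ref{sectprel} we show that sequences of K\"ahler potentials subconverge to functions on $\Sk(X)$ built from the Blum-Liu bases. In Section \ref{sectlow} we apply the optimal Ohsawa-Takegoshi theorem in the $t$ direction to obtain a Brunn-Minkowski inequality, with exponent $1/m$, for sublevel sets of these functions. This produces a good test function for the first eigenvalue, and hence the lower bound. In Section \ref{sectup} we move the Calabi-Yau measure into a given ball along a path of twisted K\"ahler-Einstein metrics. The speed of this path is controlled by a free energy, which grows only logarithmically by the same Brunn-Minkowski inequality. Theorem \ref{sharp} is proved in Section \ref{sectex}.

\section{Asymptotics of sections and potentials}\label{sectprel}
We write $s=|\log|t||$, and $s_i$ along a sequence $t_i\to0$. We shrink the disc whenever needed. Our conventions are
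$$dd^c=\tfrac{\sqrt{-1}}{\pi}\partial\bar\partial,\qquad df\wedge d^cf=\tfrac{\sqrt{-1}}{\pi}\partial f\wedge\bar\partial f,\qquad |df|^2_\omega=\Tr_\omega(df\wedge d^cf).$$
Then $|df|_{\omega_t}$ is the norm of the gradient for the Riemannian metric $2\pi\omega_t(\cdot,J\cdot)$, whose diameter is $D_t$. All distances will refer to this metric.

Fix a smooth Hermitian metric on $\cL$, and denote pointwise norms of sections by $|f|$. Let $\beta_t$ be $s^{-1}$ times its Chern form on $X_t$, and write $\omega_t=\beta_t+dd^cu_t$ with $\sup u_t=0$. Let $V_k$ be the space of germs along $X_0$ of sections of $k\cL$ with poles only on $X_0$. This is a finite-dimensional vector space over the field $K$ of convergent Laurent series, and a basis of it restricts to a basis of $H^0(X_t,kL)$ for small $t\neq0$.

We first recall some facts from \cite{BJ} and \cite[\S2]{LT}. Let $\Omega=dt\wedge\Omega_t$ be a generator of $\pi_*K_{\fX}$, and let $|\Omega_t|^2$ be the associated volume form on $X_t$. Then
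\begin{equation}\label{vol}
\int_{X_t}|\Omega_t|^2=(c_0+o(1))s^m,\quad c_0>0,\qquad\mu_t:=\frac{|\Omega_t|^2}{\int_{X_t}|\Omega_t|^2}=\frac{\omega_t^n}{\int_{X_t}\omega_t^n}.
\end{equation}
The skeleton is the union of its $m$-dimensional faces \cite{NX}. These are simplices $\Delta_Z=\{x\in\R^{m+1}_{\geq0}\ |\ \sum x_j=1\}$, one for each connected component $Z$ of an intersection of $m+1$ components $E_0,\dots,E_m$ of $X_0$ along which $\Omega$ does not vanish. Near a point of $Z$ that lies on no other component, choose coordinates $(z_0,\dots,z_m,z'')$ with $E_j=\{z_j=0\}$, $t=z_0\cdots z_m$, and $z''$ in a polydisc $B\subset\C^{n-m}$, and trivialize $\cL$. The valuation attached to $x\in\Delta_Z$ is
$$v_x(f)=\min\{\langle x,\gamma\rangle\ |\ f_\gamma\not\equiv0\},\qquad f=\sum_\gamma f_\gamma(z'')z_0^{\gamma_0}\cdots z_m^{\gamma_m}.$$
For $0\neq f\in V_k$ we write $v(f)$ for the continuous function $x\mapsto v_x(f)$ on $\Sk(X)$.

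The substitution $z_j=e^{-s\xi_j}$, $1\leq j\leq m$, maps any relatively compact subset of
$$W=(\mathring\Delta_Z+\sqrt{-1}\R^m)\times B\subset\C^n$$
holomorphically to $X_t$ when $t$ is small. We call $W$ a \emph{chart}, and we fix countably many charts whose polydiscs cover all the points considered above. Functions on $X_t$ pull back to functions on $W$ which are $2\pi/s$-periodic in each $\im\xi_j$. Functions on $\Sk(X)$ are viewed as functions of $x=\re\xi$.

Define $\Log_t:X_t\to\Sk(X)$ near each $Z$ by $x_j=\log r_j/\sum_l\log r_l$, where $r_j<1$ is the norm of a defining section of $E_j$, and let it be constant elsewhere. On charts, $\Log_t\to\re\xi$ locally uniformly. The measures $(\Log_t)_*\mu_t$ converge weakly to a probability measure $\mu_0$, which is a positive multiple of Lebesgue measure on each $\Delta_Z$. Consider compact boxes in $W$ with $\im\xi\in[0,1]^m$. The pushforward of Lebesgue measure on such a box is uniformly comparable to $\mu_t$ on its image. For each $\ve>0$, the images of finitely many boxes have $\mu_t$-measure at least $1-\ve$ for all small $t$.

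We say that functions $\vp_i$ on $X_{t_i}$ converge \emph{in measure} (resp.\ \emph{in $L^1$}) to $g\in C^0(\Sk(X))$ if $\vp_i-g\circ\Log_{t_i}\to0$ in measure (resp.\ in $L^1$) with respect to $\mu_{t_i}$. By the above, convergence in measure is equivalent to local convergence in measure on every chart.

We shall use Li's uniform Skoda inequality \cite[\S2]{Li1}: there are $\delta,A>0$ such that for all small $t$
\begin{equation}\label{skoda}
\int_{X_t}e^{-\delta\vp}d\mu_t\leq A\quad\text{for all $\beta_t$-psh $\vp$ with $\sup\vp=0$}.
\end{equation}
Our main algebraic input is the following. Nonzero elements $\theta_1,\dots,\theta_N\in V_k$ are called \emph{valuatively independent} if
$$v\Big(\sum a_\alpha\theta_\alpha\Big)=\min_\alpha v(a_\alpha\theta_\alpha)\quad\text{on $\Sk(X)$, for all }a_\alpha\in K.$$

\begin{thm}[Blum-Liu {\cite[Theorem 1.3]{BL}}]
There is $k_1\geq1$ such that $V_k$ has a valuatively independent basis whenever $k_1$ divides $k$.
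\end{thm}

They state this over $\C(\!(t)\!)$. Since the functions $v(\theta_\alpha)$ are bounded, the property survives truncating the basis to high order in $t$, so it holds over $K$. We fix such bases. Let $\cH$ be the set of all functions
$$\frac1k\max_\alpha\big(c_\alpha-v(\theta_\alpha)\big),\qquad k_1\mid k,\quad c_\alpha\in\R,$$
where $(\theta_\alpha)$ is the basis of $V_k$, and let $\cP$ be the closure of $\cH$ in $C^0(\Sk(X))$. Then
\begin{equation}\label{osc}
\osc(\phi-\psi)\leq w\qquad\text{for all }\phi,\psi\in\cP.
\end{equation}
Indeed, let $\phi,\psi\in\cH$, let $\theta\in V_k$ realize the maximum defining $\phi(x)$, and let $\theta'\in V_l$ realize the one defining $\psi(y)$. Then $(\phi-\psi)(x)-(\phi-\psi)(y)\leq\frac1{kl}(v_x-v_y)(\theta'^k/\theta^l)\leq w$.

\begin{lem}\label{sections}
Let $\theta_1,\dots,\theta_N\in V_k$ be valuatively independent (for example a single nonzero section), and let $f_i=\sum a_{\alpha,i}\theta_\alpha|_{X_{t_i}}$ with $a_{\alpha,i}\in\C$. Suppose that $s_i^{-1}\log|a_{\alpha,i}|\to c_\alpha\in[-\infty,\infty)$, with some $c_\alpha$ finite, and put $g=\max_\alpha(c_\alpha-v(\theta_\alpha))$. Then $s_i^{-1}\log|f_i|\to g$ in measure, and $\limsup s_i^{-1}\log|f_i|\leq g$ at every point of every chart.
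\end{lem}

\begin{proof}
Work on a chart, in the local trivialization. Since $|\theta_\alpha|\leq C|t|^{v_x(\theta_\alpha)}$, the upper bound holds locally uniformly.

Fix $x\in\mathring\Delta_Z$ with $x_0,\dots,x_m$ linearly independent over $\mathbb{Q}$. Each $\theta_\alpha$ then has a single term of lowest weight. After multiplying $\theta_\alpha$ by a power of $t$, this term has the form $h_\alpha(z'')z_1^{\gamma_1}\cdots z_m^{\gamma_m}$ with $\gamma=\gamma(\alpha)\in\mathbb{Z}^m$. The remaining terms are $o(|t|^{v_x(\theta_\alpha)})$ on $\{\re\xi=x\}$. By valuative independence, the $h_\alpha$ which share an exponent $\gamma$ are linearly independent over $\C$. So all the leading terms are linearly independent, and for each closed polydisc $B'\subset B$ there is $c>0$ such that for large $i$
$$\sup\{|f_i|\ |\ \re\xi=x,\ \im\xi\in[0,1]^m,\ z''\in B'\}\geq c\max_\alpha|a_{\alpha,i}||t_i|^{v_x(\theta_\alpha)}.$$
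Hence the psh functions $s_i^{-1}\log|f_i|$ are precompact in $L^1_{\rm loc}(W)$. Any psh limit $\Phi$ is at most $g$, and is independent of $\im\xi$ by periodicity. Hartogs' lemma gives $\sup_{B'}\Phi(x,\cdot)\geq g(x)$. Shrinking $B'$ to a point and using upper semicontinuity, we get $\Phi(x,\cdot)\geq g(x)$. As this holds for almost every $x$, we have $\Phi=g$ almost everywhere.
\end{proof}

Next we pass from sections to potentials. The argument is a form of Bergman kernel approximation, which is combined with valuative independence in a similar way in \cite{Li3,Li4}.

\begin{prop}\label{compact}
Let $\vp_i$ be smooth $\beta_{t_i}$-psh functions on $X_{t_i}$ with $\sup\vp_i=0$. Then a subsequence converges in $L^1$ to an element of $\cP$.
\end{prop}

\begin{proof}
Replacing $k_1$ by a multiple if necessary, choose $e_0,\dots,e_n\in H^0(\fX,k_1\cL)$ such that the functions $y_j=e_j/e_0$ have $dy:=dy_1\wedge\dots\wedge dy_n\not\equiv0$ on the general fiber. Then $\sigma=e_0^{4n}dy/\Omega_t$ is a nonzero element of $V_{4nk_1}$, which on $X_t$ vanishes where $e_0$ does. Put $k_0=2nk_1$.

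We claim that for every multiple $k$ of $k_1$, every smooth $\beta_t$-psh function $\vp$, and every $P\in X_t$ with $\sigma(P)\neq0$, there is $f\in H^0(X_t,(k+k_0)L)$ with
\begin{equation}\label{peak}
\int_{X_t}|f|^2e^{-2ks\vp}|\Omega_t|^2=1,\qquad|f(P)|\geq C^{-1}|\sigma(P)|e^{ks\vp(P)},
\end{equation}
where $C$ is independent of $t,k,\vp,P$. On the Stein manifold $U=X_t\setminus\{\sigma=0\}$ the map $y$ is \'etale and $\psi=ks\vp-\frac{k}{k_1}\log|e_0|$ is psh. Apply the Ohsawa-Takegoshi theorem \cite{OT} $n$ times, along the flag cut out by the functions $y_j-y_j(P)$. This gives a holomorphic $n$-form $\eta$ on $U$ with $\eta(P)=dy(P)$ and
$$\int_Ue^{-2\psi}\prod_{j=1}^n(1+|y_j-y_j(P)|^2)^{-2}\,|\eta|^2\leq C_ne^{-2\psi(P)}.$$
We have $1+|y_j-y_j(P)|^2\leq C|e_0|^{-2}|e_0(P)|^{-2}$. Therefore $f=e_0^{2n+k/k_1}\eta/\Omega_t$ satisfies
$$\int_U|f|^2e^{-2ks\vp}|\Omega_t|^2\leq C|e_0(P)|^{-4n}e^{-2\psi(P)}=C\,\frac{|f(P)|^2e^{-2ks\vp(P)}}{|\sigma(P)|^2}.$$
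Being $L^2$, the section $f$ extends to $X_t$, and rescaling it gives \eqref{peak}.

On each chart $\vp_i$ is psh up to adding a function of size $O(s_i^{-1})$. By \eqref{skoda} and a diagonal argument, we may assume that on every chart $W$ it converges almost everywhere to a psh function $\Phi_W\not\equiv-\infty$. By Lemma \ref{sections} we may also assume that $s_i^{-1}\log|\sigma|\to-v(\sigma)$ almost everywhere. Put $C_0=\max|v(\sigma)|$.

Let $P\in W$ be a point where both convergences hold and $\Phi_W(P)$ is finite. Let $f_i$ be given by \eqref{peak} for $\vp_i$ and the image of $P$ in $X_{t_i}$. Write $f_i=\sum a_{\alpha,i}\theta_\alpha$ in the basis of $V_{k+k_0}$, and put $b_i=\max_\alpha s_i^{-1}\log|a_{\alpha,i}|$. Along a subsequence, Lemma \ref{sections} applies to $e^{-s_ib_i}f_i$ and gives a function $g\in(k+k_0)\cH$. The two parts of \eqref{peak}, the first combined with Chebyshev's inequality, give
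$$\limsup b_i+g\leq k\Phi_{W'}\ \text{ a.e.\ on every chart }W',\qquad\liminf b_i+g(P)\geq k\Phi_W(P)-C_0.$$
Let $g_k$ be the largest element of $(k+k_0)\cH$ which is at most $k\Phi_{W'}$ almost everywhere on every chart; it is obtained by maximizing each $c_\alpha$ separately. We have shown that
$$k\Phi_W-C_0\leq g_k\leq k\Phi_W\quad\text{a.e.\ on every chart.}$$
Thus $g_k/k$ is Cauchy in $C^0(\Sk(X))$. Its limit is also the limit of $g_k/(k+k_0)$, so it lies in $\cP$, and it agrees almost everywhere with each $\Phi_W$. This gives convergence in measure, and \eqref{skoda} upgrades it to convergence in $L^1$.
\end{proof}

\section{Diameter lower bound}\label{sectlow}
The width is a supremum over points of the skeleton, whereas our geometric estimates involve integrals. The following inequality connects the two. For a convex function on a convex body in $\R^m$, it would follow from the Brunn-Minkowski theorem.

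\begin{prop}\label{BM}
Let $\theta$ be an element of a valuatively independent basis of $V_k$, let $\psi\in\cH$, and put
$$\rho=\psi+\frac{v(\theta)}{k},\qquad F(h)=\mu_0\{\rho\leq h\}.$$
Then $F^{1/m}$ is concave on $(\min\rho,\infty)$.
\end{prop}

The proof is modeled on Berndtsson's complex analogue of Pr\'ekopa's theorem \cite{Bn}. We use the optimal extension theorem of B\l ocki \cite{Bl} and Guan-Zhou \cite{GZ}, in the following form (see \cite[Theorem 14.4]{HPS}). Let $Y\to Q$ be a projective submersion over a disc, and let $M\to Y$ be a line bundle with a singular metric of nonnegative curvature. Then every $L^2$ holomorphic section of $K_{Y/Q}+M$ on the fiber over the center extends to $Y$, so that the average over $Q$ of its squared fiberwise $L^2$ norm is at most the value at the center. The passage from $L^2$ to $L^p$ below is an idea of Berndtsson-P\u{a}un \cite{BP}.

\begin{proof}
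Let the basis be $\theta=\theta_1,\dots,\theta_N$, and write $\psi=\frac1l\max_j(c_j-v(\theta'_j))$ with $\theta'_j\in V_l$. Fix $a,b\in\R$ and $\lambda>0$. The main step is to show that
\begin{equation}\label{logconc}
S(\tau)=\tau^m\int_{\Sk(X)}e^{-\lambda(\tau(\rho-a)-b)_+}d\mu_0\quad\text{is log-concave on }(0,\infty).
\end{equation}
Let $Q\Subset\{\re\zeta>0\}$ be a disc with center $\zeta_0$. For large $R$, pull back the family to $Q$ by $t=e^{-R\zeta}$, so that $s=R\re\zeta$ is harmonic. The function
$$\Psi=\max\Big(\frac1k\log|\theta|,\ \frac1l\max_j\big(\log|\theta'_j|+c_js\big)-as-bR\Big)$$
then defines a singular metric of nonnegative curvature on $L$ over the total space. Put $p=\lambda/(kR)<2$, and for $f\in H^0(X_t,kL)$ let
$$\cN_\zeta(f)=\int_{X_t}|f|^pe^{-pk\Psi}|\Omega_t|^2.$$

We claim that as $R\to\infty$, uniformly in $\zeta\in Q$ and $a_\alpha\in\C$,
\begin{equation}\label{asym}
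\begin{split}
\cN_\zeta(\theta)&=(c_0+o(1))R^mS(\re\zeta),\\
\cN_\zeta\Big(\sum a_\alpha\theta_\alpha\Big)&\geq(c_0-o(1))R^mS(\re\zeta)\,|a_1|^p.
\end{split}
\end{equation}
It is enough to check this along sequences with $\re\zeta\to\tau$. By Lemma \ref{sections}, the functions $|\theta|^pe^{-pk\Psi}\leq1$ converge in measure to the integrand in \eqref{logconc}. Together with \eqref{vol}, this gives the first line. For the second, let $f=\sum a_\alpha\theta_\alpha$ with $a_1=1$. Applying Lemma \ref{sections} to subsequences of $f/\max|a_\alpha|$, we see that $s^{-1}\log|f/\theta|\geq-o(1)$ outside a set of measure $o(1)$. Since $ps$ is bounded, $|f/\theta|^p\geq1-o(1)$ there, and the second line follows.

Next, fix $R$, and let $A$ be the infimum of $\avg_Q\cN_\zeta(f)$ over all holomorphic sections $f$ of $kL$ on the total space which agree with $\theta$ over $\zeta_0$. It is finite, since $\theta$ is such a section. Given such an $f$, the metric $|\cdot|^2|f|^{p-2}e^{-pk\Psi}$ on $kL$ has nonnegative curvature. The extension theorem gives another such section $\tilde f$ with
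$$\avg_Q\int_{X_t}|\tilde f|^2|f|^{p-2}e^{-pk\Psi}|\Omega_t|^2\leq\cN_{\zeta_0}(\theta).$$
By H\"older's inequality,
$$A\leq\avg_Q\cN_\zeta(\tilde f)\leq\cN_{\zeta_0}(\theta)^{p/2}\big(\avg_Q\cN_\zeta(f)\big)^{1-p/2}.$$
Taking the infimum over $f$ gives $A\leq\cN_{\zeta_0}(\theta)$.

We can therefore choose $f=\sum a_\alpha(\zeta)\theta_\alpha$, with $a_1$ holomorphic and $a_1(\zeta_0)=1$, such that $\avg_Q\cN_\zeta(f)\leq(1+R^{-1})\cN_{\zeta_0}(\theta)$. Using \eqref{asym}, Jensen's inequality, and $\avg_Q\log|a_1|\geq0$, we get
$$\log S(\re\zeta_0)+o(1)\geq\log\avg_Q\big(|a_1|^pS(\re\zeta)\big)\geq\avg_Q\log S(\re\zeta).$$
Letting $R\to\infty$, we see that the continuous function $\log S(\re\zeta)$ is superharmonic. This proves \eqref{logconc}.

Letting $\lambda\to\infty$, we deduce that $\tau^mF(a+b/\tau)$ is log-concave for all $a,b$. Now take $\min\rho<h_0<h_1$ and put $y_j=F(h_j)^{1/m}>0$. If $y_0=y_1$, then $F$ is constant on $[h_0,h_1]$. Otherwise choose $a,b$ with $h_j=a+by_j$. Our log-concave function equals $1$ at $\tau=1/y_0$ and at $\tau=1/y_1$, so it is at least $1$ in between. That is, $F(a+by)^{1/m}\geq y$ for $y_0\leq y\leq y_1$, which is the desired concavity.
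\end{proof}

As in \cite{LT}, we now bound the Dirichlet energy of a test function by an intersection number.

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Let $0<w'<w$, and choose $k,f_1,f_2,v,v'$ for which the quotient in \eqref{width} exceeds $w'$. Taking powers, we may assume that $k_1\mid k$. Expand $f_1$ and $f_2$ in the basis of $V_k$. Let $\theta_\alpha$ give a term of $f_1$ which is minimal for $v'$, and let $\theta_{\alpha'}$ give a term of $f_2$ which is minimal for $v$. By valuative independence,
$$(v-v')(f_1)\leq(v-v')(\theta_\alpha),\qquad(v-v')(f_2)\geq(v-v')(\theta_{\alpha'}).$$
So if $h_-$ and $h_+$ are the minimum and maximum of $\rho=\frac1kv(\theta_\alpha/\theta_{\alpha'})$, then $h_+-h_->w'$.

Proposition \ref{BM} applies to both $\rho$ and $-\rho$. The first application shows that $\rho_*\mu_0$ has no atom above $h_-$, and the second that it has none below $h_+$. Thus $F(h)=\mu_0\{\rho\leq h\}$ is continuous, and both $F^{1/m}$ and $(1-F)^{1/m}$ are concave on $[h_-,h_+]$. It follows that almost everywhere on this interval
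$$(h-h_-)F'\leq mF,\qquad(h_+-h)F'\leq m(1-F).$$
Adding these, we find that $F$ is Lipschitz with $F'\leq m/w'$. Hence $\eta=\cos(\pi F)$ satisfies
$$\int\eta(\rho)\,d\mu_0=0,\qquad\int\eta(\rho)^2d\mu_0=\frac12,\qquad\int_\R(\eta')^2dh\leq\frac{\pi^2m}{2w'}.$$

Let $\rho_t=-\frac1{ks}\log|\theta_\alpha/\theta_{\alpha'}|$. It converges in measure to $\rho$, so the $\mu_t$-variance of $\eta(\rho_t)$ tends to $\frac12$. The function $\eta(\rho_t)$ is bounded, and locally Lipschitz off the indeterminacy locus of $\theta_\alpha/\theta_{\alpha'}:X_t\dashrightarrow\mathbb{P}^1$. Off this locus, $d\eta(\rho_t)\wedge d^c\eta(\rho_t)$ is the pullback of a nonnegative form on $\mathbb{P}^1$ of total mass $\frac1{ks}\int(\eta')^2$. The fibers lie in members of $|kL|$, so the integral of $\omega_t^{n-1}$ over a fiber is at most $ks\int_{X_t}\omega_t^n$. Therefore
$$\int_{X_t}|d\eta(\rho_t)|^2_{\omega_t}d\mu_t=\frac{n\int d\eta(\rho_t)\wedge d^c\eta(\rho_t)\wedge\omega_t^{n-1}}{\int\omega_t^n}\leq n\int_\R(\eta')^2dh\leq\frac{\pi^2mn}{2w'}.$$
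In particular $\eta(\rho_t)\in W^{1,2}(X_t)$, and the first nonzero eigenvalue of the Laplacian is at most $\pi^2mn/w'+o(1)$. Since the Ricci curvature is nonnegative, this eigenvalue is at least $\pi^2/D_t^2$ by Zhong-Yang \cite{ZY}. Thus $\liminf D_t^2\geq w'/(mn)$, and we let $w'\to w$. By \eqref{LT}, this also shows that $w<\infty$.
\end{proof}

\section{Diameter upper bound}\label{sectup}
We start with another consequence of Proposition \ref{BM}.

\begin{lem}\label{remez}
For $\phi,\psi\in\cP$ and $\kappa>0$ we have
$$\kappa\max(\phi-\psi)\leq1+m\log(1+\kappa w)+\log\int e^{\kappa(\phi-\psi)}d\mu_0.$$
\end{lem}

\begin{proof}
We may assume that $\phi,\psi\in\cH$. Let $x$ be a maximum point of $\phi-\psi$, let $\theta\in V_k$ realize the maximum defining $\phi(x)$, and put $\rho=\psi+v(\theta)/k$. Then
$$\phi-\psi\geq\max(\phi-\psi)-(\rho-\rho(x)).$$
In particular $\rho(x)=\min\rho$. By \eqref{osc} we have $\rho\leq\rho(x)+w$, so Proposition \ref{BM} gives $\mu_0\{\rho\leq\rho(x)+\ve w\}\geq\ve^m$ for $0<\ve<1$. Now restrict the integral to this set, with $\ve=(1+\kappa w)^{-1}$.
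\end{proof}

Next we work on a fixed compact Ricci-flat K\"ahler $n$-fold $(Y,\omega)$. For a K\"ahler potential $\vp$ write $\omega_\vp=\omega+dd^c\vp$ and $\MA(\vp)=\omega_\vp^n/\int\omega^n$, and let $\mu=\MA(0)$. Let $\cE$ be the Monge-Amp\`ere energy, that is, the primitive of $\MA$ with $\cE(0)=0$. We recall Aubin's inequalities
\begin{equation}\label{aubin}
0\leq\frac{I(\vp,\chi)}{n+1}\leq\cE(\vp)-\cE(\chi)-\int(\vp-\chi)\MA(\vp)\leq I(\vp,\chi),
\end{equation}
where $I(\vp,\chi)=\int(\vp-\chi)(\MA(\chi)-\MA(\vp))$.

Fix a K\"ahler potential $\chi$, put $\nu=\MA(\chi)$, and fix $a>0$. For $\lambda\geq0$ write $\kappa=a+\lambda$, and let $\vp_\lambda$ be the solution of
\begin{equation}\label{path}
\nu_\lambda:=\MA(\vp_\lambda)=e^{\kappa\vp_\lambda-\lambda\chi}\mu
\end{equation}
given by the Aubin-Yau theorem. It depends smoothly on $\lambda$, and $\vp_0=0$. Paths of this kind and their free energies appear in Berman's work \cite{Be1,Be2}. Here the free energy is
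$$\cF(\lambda)=\kappa\cE(\vp_\lambda)-\lambda\cE(\chi).$$

\begin{prop}\label{speed}
The function $\cF$ is concave and nondecreasing, with $\cF(0)=0$ and
\begin{equation}\label{Fbound}
\cF'(0)\leq\int\chi\,(d\mu-d\nu),\qquad\cF(\lambda)\leq a\int\vp_\lambda\,d\mu+\lambda\int(\vp_\lambda-\chi)\,d\nu.
\end{equation}
If $f$ is Lipschitz with $|df|_\omega\leq1$, and $M(\lambda)=\int f\,d\nu_\lambda$, then
\begin{equation}\label{speed1}
M'(\lambda)^2\leq-\cF''(\lambda)\min\Big(\frac1a,\frac{2(1+\cF(\lambda))}{\kappa}\Big),
\end{equation}
\begin{equation}\label{speed2}
\Big(M(\lambda)-\int f\,d\nu\Big)^2\leq n(n+1)\cF'(\lambda).
\end{equation}
\end{prop}

\begin{proof}
Write $\vp=\vp_\lambda$, $\dot\vp=\partial_\lambda\vp_\lambda$ and $\Box=\Tr_{\omega_\vp}dd^c$. Differentiating \eqref{path} gives $\Box\dot\vp=\kappa\dot\vp+\vp-\chi$, so $\kappa\int\dot\vp\,d\nu_\lambda=-\int(\vp-\chi)d\nu_\lambda$. Hence
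\begin{align*}
\cF'&=\cE(\vp)-\cE(\chi)-\int(\vp-\chi)d\nu_\lambda,\\
-\cF''&=\int(\vp-\chi)\Box\dot\vp\,d\nu_\lambda=\int\big((\Box\dot\vp)^2+\kappa|d\dot\vp|^2_{\omega_\vp}\big)d\nu_\lambda.
\end{align*}
Together with \eqref{aubin}, this proves monotonicity, concavity and \eqref{Fbound}.

Write $\omega_\vp=\frac{\sqrt{-1}}\pi g_{j\bar k}dz^j\wedge d\bar z^k$, and define $g^0$ and $g^\chi$ in the same way from $\omega$ and $\omega_\chi$. Let $V^j=g^{j\bar k}\partial_{\bar k}\dot\vp$. Then
\begin{equation}\label{Mprime}
M'=\int f\,\Box\dot\vp\,d\nu_\lambda=-\int V^j\partial_jf\,d\nu_\lambda.
\end{equation}
Since $\omega$ is Ricci-flat, \eqref{path} gives
$$R_{j\bar k}:=-\partial_j\partial_{\bar k}\log\det g=-\kappa g_{j\bar k}+ag^0_{j\bar k}+\lambda g^\chi_{j\bar k}.$$
The Bochner inequality $\int(\Box\dot\vp)^2d\nu_\lambda\geq\int R_{j\bar k}V^j\overline{V^k}d\nu_\lambda$ now shows that
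$$-\cF''\geq a\int g^0_{j\bar k}V^j\overline{V^k}\,d\nu_\lambda\geq a(M')^2.$$

Applying Cauchy-Schwarz to \eqref{Mprime} with respect to $\omega_\vp$ instead, we get
$$(M')^2\leq\frac{-\cF''}{\kappa}\int|df|^2_{\omega_\vp}d\nu_\lambda.$$
Let $\ell_1,\dots,\ell_n$ be the eigenvalues of $\omega$ with respect to $\omega_\vp$. For $\ell>0$ we have $\ell-1-\log\ell\geq0$ and $\ell\leq2+2(\ell-1-\log\ell)$, so
$$|df|^2_{\omega_\vp}\leq\max_j\ell_j\leq2+2\sum_j(\ell_j-1-\log\ell_j).$$
Now $\int\sum\ell_j\,d\nu_\lambda=n$ for cohomological reasons, while \eqref{aubin} gives
$$-\int\sum_j\log\ell_j\,d\nu_\lambda=a\int\vp\,d\nu_\lambda+\lambda\int(\vp-\chi)d\nu_\lambda\leq\cF.$$
Thus $\int|df|^2_{\omega_\vp}d\nu_\lambda\leq2(1+\cF)$, which completes the proof of \eqref{speed1}.

Finally, let $T=\sum_{j=0}^{n-1}\omega_\vp^j\wedge\omega_\chi^{n-1-j}/\int\omega^n$, so that $\nu_\lambda-\nu=dd^c(\vp-\chi)\wedge T$. Integration by parts, Cauchy-Schwarz and $df\wedge d^cf\leq\omega$ give
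$$\Big(\int f\,(d\nu_\lambda-d\nu)\Big)^2\leq I(\vp,\chi)\int df\wedge d^cf\wedge T\leq nI(\vp,\chi),$$
and \eqref{speed2} follows from \eqref{aubin}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Choose $t_i\to0$ realizing $\limsup D_t$. We work on $(X_{t_i},\omega_{t_i})$, and mostly suppress the index $i$.

Let $f$ be the distance from one of two points at distance $D$. Its mean $\int f\,d\mu$ differs by at least $D/2$ from its value at one of these two points. The ball $B$ of radius $D/8$ around that point has $\mu(B)\geq8^{-2n}$ by Bishop-Gromov. By smoothing the density of $\frac14\mu+\frac34\mu|_B/\mu(B)$, we obtain a smooth positive probability measure $\nu$ with
\begin{equation}\label{nu}
\nu\leq8^{2n}\mu,\qquad\Big|\int f\,d\nu-\int f\,d\mu\Big|\geq\frac D4.
\end{equation}
By Yau's theorem, $\nu=\MA(\chi)$ for some K\"ahler potential $\chi$. By Proposition \ref{compact}, after passing to a subsequence and normalizing $\chi$, the functions $u=u_{t_i}$ and $u+\chi$ converge in $L^1$ to $\bar u,\bar\chi\in\cP$. By \eqref{osc} we can arrange that
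$$0\leq\bar\chi-\bar u\leq w.$$
Since $\nu\leq8^{2n}\mu$, convergence in $L^1$ also holds with respect to $\nu$. So \eqref{Fbound} gives $\cF'(0)\leq2w$ for large $i$.

We claim that for fixed $a$ and $\lambda$,
\begin{equation}\label{growth}
\limsup_{i\to\infty}\cF(\lambda)\leq aw+1+m\log(1+\kappa w).
\end{equation}
Pass to a subsequence realizing the limsup. With $b_i=\sup(u+\vp_\lambda)$, we may assume that $u+\vp_\lambda-b_i\to\bar\vp\in\cP$ in $L^1$. The right side of \eqref{path} has mass one, and
$$\kappa\vp_\lambda-\lambda\chi=\kappa(u+\vp_\lambda)-au-\lambda(u+\chi).$$
So Fatou's lemma and $\bar u\leq\bar\chi$ give
$$\liminf e^{-\kappa b_i}\geq\int e^{\kappa\bar\vp-a\bar u-\lambda\bar\chi}d\mu_0\geq\int e^{\kappa(\bar\vp-\bar\chi)}d\mu_0.$$
By Lemma \ref{remez},
$$\kappa\big(b_i+\max(\bar\vp-\bar\chi)\big)\leq1+m\log(1+\kappa w)+o(1).$$
On the other hand, \eqref{Fbound} and $\bar\chi\leq\bar u+w$ give
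$$\cF(\lambda)\leq\kappa\big(b_i+\max(\bar\vp-\bar\chi)\big)+aw+o(1).$$
This proves \eqref{growth}.

Now put $q=(m+1)^2$ and $a=q/w$. Let $J$ be the least integer with $2^J\geq q$, so that $2\leq J\leq2m$ and $J\log2\leq3\log(m+1)$. For $r\geq0$ let $\lambda_r=(2^{J+r}-1)a$, and note that $\lambda_r\geq2^{r-1}q^2/w$. At $\lambda=\lambda_r$, the right side of \eqref{growth} is at most $q+1+m(J+r+1)+2m^2$, which is less than $(5+r)q-1$. Thus for each fixed $r$ and all large $i$,
\begin{equation}\label{dyadic}
1+\cF(\lambda_r)\leq(5+r)q,\qquad\cF'(\lambda_r)\leq\frac{\cF(\lambda_r)}{\lambda_r}\leq\frac{2(5+r)w}{2^rq}.
\end{equation}

On $[0,\lambda_0]$ we use the first bound in \eqref{speed1}, Cauchy-Schwarz and integration by parts:
\[\begin{split}
(M(\lambda_0)-M(0))^2&\leq\frac1a\int_0^{\lambda_0}\frac{d\lambda}\kappa\int_0^{\lambda_0}(-\kappa\cF'')\,d\lambda\\
&\leq J\log2\,\Big(\cF'(0)+\frac{\cF(\lambda_0)}a\Big)\leq21\,w\log(m+1).
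\end{split}\]
On $[\lambda_r,\lambda_{r+1}]$ we have $\int d\lambda/\kappa=\log2<1$, and the second bound in \eqref{speed1} gives
$$(M(\lambda_{r+1})-M(\lambda_r))^2\leq2\big(1+\cF(\lambda_{r+1})\big)\cF'(\lambda_r)\leq4(6+r)^22^{-r}w.$$
Lastly, by \eqref{speed2} and \eqref{dyadic} there is $r_*$, depending only on $n$, such that $(M(\lambda_{r_*})-\int f\,d\nu)^2\leq w$ for large $i$. Only the finitely many $r\leq r_*$ are needed, so all these estimates hold simultaneously for large $i$. Since $M(0)=\int f\,d\mu$, we conclude from \eqref{nu} that
$$\frac D4\leq\sqrt w\,\Big(\sqrt{21\log(m+1)}+2\sum_{r=0}^\infty(6+r)2^{-r/2}+1\Big).$$
The series converges to an absolute constant, and the theorem follows.
\end{proof}

\section{Sharpness of the bounds}\label{sectex}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Let $X_t=(\C^*/t^{e\mathbb{Z}})^m\times A$, where $A$ is a fixed abelian variety of dimension $n-m$, and $e\geq1$ is chosen so that a semistable model exists. Take a product polarization of degree one on each Tate curve. The metric $2\pi\omega_t$ is flat. Each Tate curve collapses to a circle of length $\sqrt e$ and $A$ collapses to a point, so $D_t^2\to me/4$.

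The skeleton is $(\R/e\mathbb{Z})^m$. A section $f$ of $kL$ is given by a theta series in the variables of $(\C^*)^m$. Minus the valuation of this series, divided by $k$, is a convex function on $\R^m$. By the functional equation, it is the sum of a periodic function $g_f$ and a fixed quadratic polynomial with Hessian $e^{-1}\mathrm{Id}$. Thus $\nabla^2g_f\geq-e^{-1}\mathrm{Id}$, and expanding at a maximum point gives $\osc g_f\leq\frac1{2e}\cdot\frac{me^2}4$. Since $\frac1kv(f_1/f_2)=g_{f_2}-g_{f_1}$, we get $w\leq me/4=\lim D_t^2$. When $m=n=1$, Theorem \ref{main} forces equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Fix $m$ and let $n>m$. Consider
$$X_t=\{G_0G_1\cdots G_m+tG=0\}\subset\mathbb{P}^{n+1},\qquad L=\mathcal{O}(1).$$
Here the $G_j$ and $G$ are generic polynomials of degrees $d_j$ and $\sum d_j=n+2$, with $d_0=1$ and $d_j\geq\lfloor(n+1)/m\rfloor$ for $j\geq1$. Blowing up the components of the central fiber one at a time gives a semistable model. The skeleton is a single $m$-simplex $\Delta=\Delta_Z$, with $v_x(G_j)=x_j$. Dividing $G_0$ by a generic linear form shows that $w\geq1$. So, writing $\delta_n=\limsup_{t\to0}D_t$, it suffices to prove that
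\begin{equation}\label{goal}
\limsup_{n\to\infty}\sqrt n\,\delta_n<\frac\pi{\sqrt m}.
\end{equation}

We use Li's description of these families \cite[Theorem 1.1 and \S\S4--5]{Li2}. Up to additive constants, $u_t$ converges locally uniformly on charts to a convex function $u$ on $\Delta$. Moreover, $-\nabla u$ pushes $\mu_0$ forward to the probability measure with density proportional to $(1-\sum d_jp_j)^{n-m}$ on
$$\Big\{p\in\R^{m+1}\ \Big|\ \min_jp_j=0,\ \sum d_jp_j\leq1\Big\}\subset\R^{m+1}/\R(1,\dots,1).$$

First fix $n$, and choose $t_i\to0$ with $D_{t_i}\to\delta_n$. Let $f_i$ be the distance from an endpoint of a diameter. On each chart we have $df_i\wedge d^cf_i\leq\omega_{t_i}$, and $\omega_{t_i}\to dd^cu$ weakly. So $f_i$ is bounded in $W^{1,2}_{\rm loc}$, and a subsequence converges in $L^2_{\rm loc}$ to a function $f$ with $df\wedge d^cf\leq dd^cu$. This inequality shows that $f$ is independent of $z''$, and periodicity shows that it is independent of $\im\xi$. As $Z$ is connected, all charts give the same function $f$ on $\mathring\Delta$. Balls of radius $\ve D_{t_i}$ have measure at least $\ve^{2n}$, so the essential oscillation of $f$ is at least $\delta_n$. Thus $g_n=\sqrt nf$ and $U_n=nu$ satisfy
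\begin{equation}\label{hess}
dg_n\otimes dg_n\leq\nabla^2U_n\ \text{ as distributions},\qquad\osc g_n\geq\sqrt n\,\delta_n.
\end{equation}

Now let $n\to\infty$, along a sequence realizing the limsup in \eqref{goal}. The chamber $\{p_k=0\}$ has probability $d_k/(n+2)$. Conditioned on it, the variables $nd_jp_j$, $j\neq k$, converge in law to independent exponential variables of mean one, and have bounded moments of each order. Hence $np_j\to0$ for $j\geq1$, the law of $np_0$ tends to the exponential law, and $\nabla U_n$ is bounded in $L^{2m}(\Delta)$. After adding constants, a subsequence of $U_n$ converges locally uniformly to a convex function $U$, and the gradients converge almost everywhere. The law of $\nabla U$ shows that $U$ depends only on $x_0$. Since $U'$ is monotone and $\mu_0\{x_0\leq h\}=1-(1-h)^m$, it also shows that
$$U'(x_0)=\log\big(1-(1-x_0)^m\big).$$

To pass to the limit in \eqref{hess} we need control near $\partial\Delta$. Convexity and the $L^{2m}$ bound give $|\nabla U_n|\leq C_mr^{-1/2}$ at distance at least $r$ from $\partial\Delta$. Mollifying \eqref{hess} and integrating along the segment between two such points $x,y$, we get
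$$|g_n(x)-g_n(y)|^2\leq C_m|x-y|\,r^{-1/2}.$$
Summing this over dyadic steps towards the barycenter shows that the $g_n$ are uniformly $\frac14$-H\"older on $\Delta$. After adding constants, a subsequence converges uniformly to a function $g$ with $dg\otimes dg\leq U''dx_0\otimes dx_0$. Substituting $y=(1-x_0)^m$, we conclude that
$$\limsup_{n\to\infty}\sqrt n\,\delta_n\leq\osc g\leq\int_0^1\sqrt{U''}\,dx_0=\frac1{\sqrt m}\int_0^1\frac{y^{1/(2m)}\,dy}{\sqrt{y(1-y)}}<\frac\pi{\sqrt m},$$
which is \eqref{goal}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Be1} R. Berman, \emph{A thermodynamical formalism for Monge-Amp\`ere equations, Moser-Trudinger inequalities and K\"ahler-Einstein metrics}, Adv. Math. 248 (2013).
\bibitem{Be2} R. Berman, \emph{From Monge-Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit}, Math. Z. 291 (2019).
\bibitem{Bn} B. Berndtsson, \emph{Curvature of vector bundles associated to holomorphic fibrations}, Ann. of Math. 169 (2009).
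\bibitem{BP} B. Berndtsson, M. P\u{a}un, \emph{Bergman kernels and subadjunction}, arXiv:1002.4145.
\bibitem{Bl} Z. B\l ocki, \emph{Suita conjecture and the Ohsawa-Takegoshi extension theorem}, Invent. Math. 193 (2013).
\bibitem{BL} H. Blum, Y. Liu, \emph{Valuative independence for Calabi-Yau varieties}, arXiv:2604.27890.
\bibitem{BJ} S. Boucksom, M. Jonsson, \emph{Tropical and non-Archimedean limits of degenerating families of volume forms}, J. \'Ec. polytech. Math. 4 (2017).
\bibitem{GW} M. Gross, P.M.H. Wilson, \emph{Large complex structure limits of K3 surfaces}, J. Differential Geom. 55 (2000).
\bibitem{GZ} Q. Guan, X. Zhou, \emph{A solution of an $L^2$ extension problem with an optimal estimate and applications}, Ann. of Math. 181 (2015).
\bibitem{GT} V. Guedj, T.D. T\^o, \emph{K\"ahler families of Green's functions}, arXiv:2405.17232.
\bibitem{GPSS} B. Guo, D.H. Phong, J. Song, J. Sturm, \emph{Diameter estimates in K\"ahler geometry}, arXiv:2209.09428.
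\bibitem{HPS} C. Hacon, M. Popa, C. Schnell, \emph{Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and P\u{a}un}, Contemp. Math. 712 (2018).
\bibitem{KS1} M. Kontsevich, Y. Soibelman, \emph{Homological mirror symmetry and torus fibrations}, in Symplectic geometry and mirror symmetry, World Scientific, 2001.
\bibitem{KS2} M. Kontsevich, Y. Soibelman, \emph{Affine structures and non-Archimedean analytic spaces}, in The unity of mathematics, Birkh\"auser, 2006.
\bibitem{Li1} Y. Li, \emph{Uniform Skoda integrability and Calabi-Yau degeneration}, arXiv:2006.16961.
\bibitem{Li2} Y. Li, \emph{Intermediate complex structure limit for Calabi-Yau metrics}, arXiv:2305.02258.
\bibitem{Li3} Y. Li, \emph{Degeneration of Calabi-Yau metrics and canonical basis}, arXiv:2505.11087.
\bibitem{Li4} Y. Li, \emph{Valuative independence and metric SYZ conjecture}, arXiv:2605.00516.
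\bibitem{LT} Y. Li, V. Tosatti, \emph{Diameter bounds for degenerating Calabi-Yau metrics}, arXiv:2006.13068.
\bibitem{LT2} Y. Li, V. Tosatti, \emph{Generic regularity of intermediate complex structure limits}, arXiv:2511.04651.
\bibitem{NX} J. Nicaise, C. Xu, \emph{The essential skeleton of a degeneration of algebraic varieties}, Amer. J. Math. 138 (2016).
\bibitem{OT} T. Ohsawa, K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987).
\bibitem{SZ} S. Sun, R. Zhang, \emph{Complex structure degenerations and collapsing of Calabi-Yau metrics}, arXiv:1906.03368.
\bibitem{ZY} J.Q. Zhong, H.C. Yang, \emph{On the estimate of the first eigenvalue of a compact Riemannian manifold}, Sci. Sinica Ser. A 27 (1984).
\end{thebibliography}

\end{document}
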